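\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{hyp}{Hyp$(n,r)$}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\sO}{\mathscr O}
\newcommand{\sM}{\mathscr M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sub-maximal dynamical rank on K\"ahler spaces]{Free abelian group actions on compact K\"ahler spaces: classification in sub-maximal dynamical rank}
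\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\simeq\Z^{n-2}$ act on a normal compact K\"ahler space $X$ of dimension $n\ge4$, every non-trivial element having positive entropy. We classify such pairs up to equivariant generically finite covers. No assumption is made on projectivity, singularities or the canonical class. In particular, rationally connected and Calabi--Yau varieties are included, and an action none of whose covers is fibred comes from a complex torus.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{first dynamical degree} $d_1(g)$ of an automorphism $g$ of a compact K\"ahler manifold is the spectral radius of $g^*$ on $H^{1,1}$. One says that $g$ has \emph{positive entropy} if $d_1(g)>1$. On a singular space these notions refer to an equivariant resolution. We study the following hypothesis.

\begin{hyp}
$X$ is a normal compact K\"ahler space of dimension $n$, and $G\simeq\Z^r$ is a subgroup of $\Aut(X)$ whose non-trivial elements have positive entropy.
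\end{hyp}

Dinh and Sibony \cite{DS04} proved that $r\le n-1$. For $r=n-1\ge2$, Zhang \cite{Zha16} showed that a projective $X$ which is not rationally connected is birational to a finite quotient of an abelian variety; see also \cite{HTZ18}. Dinh \cite[Problem 1.5 and the discussion after it]{Din12} asked for a classification of compact K\"ahler manifolds with $r=n-1\ge 2$, and with $r=n-2$ and $n\ge4$. The closest earlier result on the second question is due to Hu and Li. We quote it in abridged form.

\begin{theorem}[{\cite[Theorem 1.2]{HL21}}]\label{thm:HL}
Let $X$ be projective and let $(X,G)$ satisfy {\rm Hyp}$(n,n-2)$ with $n\ge3$. Then $\kappa(X)\le1$, and the following hold.
\begin{enumerate}
\item If $\kappa(X)=1$, a very general Iitaka fibre is birational to a K3 surface, an Enriques surface or a Q-abelian variety.
\item If $X$ is klt with $K_X\equiv0$, a finite cover of $X$ is birational to a weak Calabi--Yau variety, an abelian variety, or the product of a weak Calabi--Yau surface and an abelian variety.
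\item If $X$ is uniruled but not rationally connected, its MRC quotient is birational to a curve, a K3 surface, an Enriques surface or a Q-abelian variety.
\end{enumerate}
\end{theorem}

This leaves open the rationally connected varieties, the weak Calabi--Yau varieties of dimension $n$, the non-minimal varieties with $\kappa=0$, the fibres of the MRC fibration, and all non-projective spaces. Li \cite{Li26} recently refined part (1), assuming termination of flips. Our main result covers all these cases, in the whole range of Dinh's second question.

\begin{theorem}\label{thmA}
Let $(X,G)$ satisfy {\rm Hyp}$(n,n-2)$ with $n\ge4$. After replacing $G$ by a finite-index subgroup, there are a compact K\"ahler $G$-manifold $Y$ and a $G$-equivariant dominant generically finite meromorphic map $Y\dashrightarrow X$ such that one of the following holds.
\begin{enumerate}
\item $Y$ is a complex torus.
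\item $Y=Y_1\times Y_2$ and $G=G_1\times G_2$. Each $Y_i$ is a K3 surface, a rational surface or a torus of dimension at least two, and $G_i$ acts on it with rank $\dim Y_i-1$.
\item $Y$ has an equivariant fibration over a curve whose general fibre is bimeromorphic to a finite quotient of a torus.
\item $Y$ has an equivariant fibration with general fibre $\mathbb P^1$ over a torus satisfying {\rm Hyp}$(n-1,n-2)$.
\end{enumerate}
\end{theorem}

The main step is a rigidity statement for \emph{primitive} pairs, those for which no equivariant cover has an invariant fibration (Definition \ref{def:prim}).

\begin{theorem}\label{thmB}
Let $(X,G)$ be primitive and satisfy {\rm Hyp}$(n,r)$ with $r\ge\max\{2,n-2\}$. Then, for a finite-index subgroup of $G$, the space $X$ is equivariantly bimeromorphic to a finite quotient of a complex torus.
\end{theorem}

\begin{remark}
(1) All four types occur. If $E$ is an elliptic curve, the units of a totally real field of degree $m$ act on $E^m$ with rank $m-1$. One takes subgroups of these actions, and their products with curves or with surface automorphisms.

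(2) As in \cite{DS04,Zha16}, we intersect Chern classes with nef eigenclasses. Two new cases appear in rank $n-2$. The sum of the eigenclasses may fail to be big, which is the obstruction noted in \cite[Remark 1.3]{HL21}. We then work on a hypersurface and return to $X$ through the fundamental group. Or two eigenclasses may have inverse characters, so that invariance does not kill the Chern numbers. We then use Galois conjugates of the eigenclasses. For $n=4$ this also requires the Hodge--Riemann relations in degree four.

(3) We use two recent preprints: Jinnouchi's flatness theorem \cite{Jin26}, and the existence of good minimal models for K\"ahler manifolds \cite{HLiu26}, which rests on work of OpenAI. The latter is needed only for non-projective $X$. We make no claim for $n=3$, $r=1$, or for $r\le n-3$.
\end{remark}

\section{Preliminaries}

From now on $X$ is smooth and $G$ is a finitely generated abelian group acting on it. We pass to finite-index subgroups freely. For real $(1,1)$-classes, $A\le B$ means that $B-A$ is pseudo-effective.

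\subsection{Weights and dynamical ranks}

A generalized eigenclass with character $\mu\colon G\to\C^*$ has \emph{weight} $\log|\mu|$. Weights add under cup product, and a class of top degree and non-zero weight vanishes. Let $Q$ be the convex hull of the weights on $H^{1,1}(X)$. If $X$ is projective, the space $N^1(X)$ of real divisor classes gives the same $Q$, and we use it instead.

We have $\log d_1(g)=\max_{\chi\in Q}\chi(g)$. Since $d_1(g^{-1})\le d_1(g)^{n-1}$, the origin is in the relative interior of $Q$. Put $\dr(X)=\dim Q$. The image of $G$ in the dual of the span of $Q$ is a lattice, because $G$ preserves integral cohomology \cite{DS04}. Thus Hyp$(n,r)$ gives $\dr(X)=r$.

\begin{lemma}[cf.~\cite{DS04}]\label{lem:eigen}
Every vertex of $Q$ is the weight of a non-zero nef eigenclass. If $L_1,\dots,L_p$ are non-zero nef eigenclasses with distinct weights and numerical dimensions $m_1,\dots,m_p$, then $\prod L_k^{m_k}\ne0$. In particular $\dr(X)\le n-1$.
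\end{lemma}

\begin{proof}
Choose $g$ exposing the vertex. The nef eigenclasses of $g$ with eigenvalue $d_1(g)$ form a non-zero $G$-invariant cone. By Perron--Frobenius it contains a common eigenclass, which has the required weight.

For the second claim, induct on the degree of a monomial dividing $\prod L_k^{m_k}$. Unless it is a pure power, write it as $\Theta L_iL_j$ with $i\ne j$. If it vanished, the non-zero classes $\Theta L_i$ and $\Theta L_j$ would be proportional when tested against $(1,1)$-classes \cite[Corollary 3.5 and Lemma 4.4]{DS04}. But their weights differ.
\end{proof}

\begin{definition}\label{def:prim}
A \emph{cover} of $(X,G)$ is a compact K\"ahler manifold with an action of a finite-index subgroup of $G$ and an equivariant dominant generically finite meromorphic map to $X$. A \emph{fibration} is a dominant meromorphic map $X\dashrightarrow B$, $0<\dim B<n$, whose general fibres are irreducible and permuted by $G$. The pair is \emph{primitive} if no cover has a fibration.
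\end{definition}

Realizing $B$ in the cycle space and resolving equivariantly, we may assume that a fibration is a holomorphic map of compact K\"ahler $G$-manifolds. A finite \'etale cover of an invariant Zariski open set gives a cover of $(X,G)$. Indeed, there are finitely many of each degree, and a finite extension of $G$ is virtually abelian. Covers do not change $Q$.

Let $X\to B$ be a fibration with smooth fibre $\Phi$. Then $G$ acts on the image of $H^*(X)\to H^*(\Phi)$. The preceding discussion applies to this action, with the closure of the image of the nef cone, and defines $Q_{X/B}$ and $\dr(X/B)$. The product formula \cite{DNT12} says that $Q$ is the convex hull of $Q_B\cup Q_{X/B}$. Hence
\begin{equation}\label{eq:rank}
\dr(X)\le\dr(B)+\dr(X/B)\le(\dim B-1)+(\dim\Phi-1)=n-2.
\end{equation}
In particular, actions of maximal rank are primitive, as in \cite{Zha09}.

\begin{lemma}\label{lem:alb}
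Let $(X,G)$ be primitive with $\dr(X)>0$. If $X$ is a torus, it has no invariant non-zero effective divisor. If some cover has irregularity $q>0$, then $X$ is equivariantly bimeromorphic to a finite quotient of a torus.
\end{lemma}

\begin{proof}
An effective divisor on a torus is the pullback of an ample divisor on a canonical quotient. An invariant one would give a fibration or an invariant ample class.

For the second claim, pass to a Galois closure and assume $q(X)>0$. The Albanese map is generically finite onto its image. This image is not of general type and has no fibration, so it is a torus by Ueno's theorem. The Stein factorization has no branch divisor by the first claim. It is therefore \'etale, and $X$ is bimeromorphic to a torus.
\end{proof}

\subsection{Slopes}

In the rest of this section varieties are projective, and $H$ is a sufficiently ample divisor. We use slopes with respect to real movable curve classes \cite{GKP16}. We also use \emph{Siu's inequality} \cite[2.2.15]{Laz04}: if $A,B$ are nef and $A^n>nA^{n-1}B$, then $A-B$ is big.

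\begin{lemma}\label{lem:slope}
Let $E$ be a $G$-invariant torsion-free sheaf, and $\alpha$ a movable class with $\inf_g g^*H\cdot\alpha=0$, for instance an eigenclass of non-zero weight. Then $E$ is $\alpha$-semistable of degree zero. For locally free $E$ the same holds with $\alpha$ on a modification of $X$.
\end{lemma}

\begin{proof}
For some $c$, the sheaf $E$ embeds in a sum of copies of $\sO(cH)$, and $\pm c_1(E)\le cH$. By invariance we may replace $H$ by any $g^*H$.
\end{proof}

For $E$ torsion-free of rank $e$, put $\Delta(E)=c_1(E)^2-2e\ch_2(E)$. Let $\Sigma$ be a product of $n-2$ nef classes. Let $A$ be \emph{nef along $\Sigma$}, meaning that $A\Sigma$ is a limit of classes $A_i\Sigma$ with $A_i$ nef. Langer's form of the Bogomolov inequality \cite[Theorem 5.1]{Lan04} reads
\begin{equation}\label{eq:Langer}
(A^2\Sigma)(\Delta(E)\Sigma)+e^2(\mu_{\max}-\mu)(\mu-\mu_{\min})\ge0,
\end{equation}
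with slopes taken with respect to $A\Sigma$. It extends from ample rational classes to this setting by adding small ample classes, since $\mu_{\max}$ and $-\mu_{\min}$ are subadditive and $O(H\cdot\alpha)$ in the movable class $\alpha$. The next lemma is a variant of the restriction argument of Bogomolov and Langer.

\begin{lemma}\label{lem:restr}
Suppose that $E$ is $A\Sigma$-semistable, $A^2\Sigma>0$ and $\Delta(E)\Sigma=0$. Then $E$ is $H\Sigma$-semistable, and $E|_Z$ is $\Sigma$-semistable for general $Z\in|2H|$.
\end{lemma}

\begin{proof}
Let $Z$ be a smooth divisor, $F$ a quotient of $E|_Z$ of rank $s$, and $E'=\ker(E\to F)$. Put $D(F)=(e\,c_1(F)-s\,c_1(E)|_Z)\Sigma$. Then $\Delta(E')\Sigma=2D(F)-s(e-s)Z^2\Sigma$. As $E(-Z)\subset E'\subset E$, inequality \eqref{eq:Langer} gives
\[
2D(F)\ge s(e-s)\big(Z^2\Sigma-(ZA\Sigma)^2/A^2\Sigma\big).
\]
Take a Bloch--Gieseker cover on which $H\sim mZ$ with $|Z|$ free, and let $F$ come from a fixed torsion-free quotient of $E$. Semistability is preserved by the cover. After division by its degree, the left side is a constant times $1/m$ and the right side is $O(1/m^2)$. This proves the first claim. For the second take $A=H$, so that the right side vanishes.
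\end{proof}

\subsection{Nef and big classes and fundamental groups}

Let $Z$ be smooth of dimension $d\ge3$ and $L$ a nef and big real class. The union $\Null(L)$ of the subvarieties on which $L$ is not big equals the augmented base locus \cite{Bir17}. Put $U=Z\setminus\Null(L)$. A prime divisor in $\Null(L)$ is a \emph{null divisor}. Null divisors are numerically independent: a relation $D\equiv D'$ between effective divisors without common components gives a non-zero class in the closed movable cone, on which $L^{d-1}$ is positive.

After a modification outside $U$, we may assume that $N=Z\setminus U=\bigcup F_i$ is a simple normal crossing divisor and
\begin{equation}\label{eq:Kod}
L\equiv A+\textstyle\sum e_iF_i,\qquad A\text{ ample},\quad e_i>0.
\end{equation}
Fix a K\"ahler form $\omega\in A$. There are K\"ahler forms $\omega_\eps\in L+\eps A$ which equal $(1+\eps)\omega$ on compact sets exhausting $U$ as $\eps\to0$. To get them, write the current $(1+\eps)\omega+\sum e_i[F_i]$ as a K\"ahler form plus $i\partial\bar\partial\phi$, and take a regularized maximum of $\phi$ and a very negative constant.

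\begin{lemma}[cf.~\cite{HX23}]\label{lem:HX}
If $\gamma L^{d-1}=\gamma^2L^{d-2}=0$, then $\gamma$ is a combination of null divisors.
\end{lemma}

\begin{proof}
The $L^2$-norm of the $\omega_\eps$-harmonic representative of $\gamma$ is determined by $\gamma\omega_\eps^{d-1}$ and $\gamma^2\omega_\eps^{d-2}$, and tends to zero. Thus $\gamma$ vanishes in $H^2(U,\R)$.
\end{proof}

Jinnouchi \cite{Jin26} proved that an $L^{d-1}$-stable reflexive sheaf with $\Delta\cdot L^{d-2}=0$ is locally free and projectively flat on $U$. We combine this with the Hitchin--Simpson equation in rank two, and with an argument in the spirit of Flenner's extension theorem \cite{Fle88}.

\begin{proposition}\label{prop:pi1}
Assume that $F^2L^{d-2}=0$ for every null divisor $F$. Let $E\to\Omega_Z$ be a non-zero map from an $L^{d-1}$-semistable torsion-free sheaf with
\[
c_1(E)L^{d-1}\ge0,\qquad c_1(E)^2L^{d-2}=\Delta(E)L^{d-2}=0.
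\]
Then $\pi_1(U)$ has a linear representation with infinite image.
\end{proposition}

\begin{proof}
Suppose not. The same is then true of all finite \'etale covers of $U$, so they have $b_1=0$. By the Hodge index theorem, $FL^{d-2}\equiv0$ for null divisors. Hence $L^{d-2}$ is numerically zero on every subvariety of $\Null(L)$. On any finite \'etale cover of $U$, compactified as in \eqref{eq:Kod}, we thus have $F_iL^{d-2}\equiv0$.

\emph{Step 1: reduction to a line bundle.} Let $E_i$ be the Jordan--H\"older factors of $E$, of ranks $r_i$, and put $\xi_{ij}=c_1(E_i)/r_i-c_1(E_j)/r_j$. Then
\[
\Delta(E)/e=\textstyle\sum\Delta(E_i)/r_i-\sum_{i<j}r_ir_j\xi_{ij}^2/e.
\]
By \eqref{eq:Langer} and the Hodge index theorem, $\Delta(E_i^{**})L^{d-2}=0$ and $\xi_{ij}L^{d-2}\equiv0$. Some $E_i^{**}$ maps non-trivially to $\Omega_Z$. So we may assume that $E$ is stable and reflexive, hence projectively flat on $U$. Passing to a cover, we make the monodromy trivial.

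The flat sections of $\mathscr End(E)|_U$ are algebraic. Indeed, let $S$ be a general complete intersection surface cut by multiples of a rational class very close to $L+\eps A$. For small $\eps$ we have $(L-A)F_iS<0$ for all $i$, so $N\cap S$ is negative definite by \eqref{eq:Kod}. By Grauert's contraction theorem and Hartogs extension, holomorphic sections on $S\setminus N$ are meromorphic on $S$. As $S$ moves, they are meromorphic on $Z$.

Therefore $E|_U\simeq\sM|_U^{\oplus e}$ for a line bundle $\sM$ on $Z$. Twisting by boundary divisors, we get a non-zero map $\sM\to\Omega_Z$ with $\sM L^{d-1}\ge0$ and $\sM^2L^{d-2}=0$.

\emph{Step 2: the degree is zero.} Suppose $\sM L^{d-1}>0$. Given a metric on $\sM$, let a local generator have squared norm $e^{-\psi}$ and image $\eta\in\Omega_Z$. The forms $R=i\partial\bar\partial\psi$ and $\theta=e^\psi i\eta\wedge\bar\eta$ are global. With $D\eta=\partial\eta+\partial\psi\wedge\eta$,
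\begin{equation}\label{eq:Bochner}
i\partial\bar\partial\theta=R\wedge\theta+e^\psi D\eta\wedge\overline{D\eta}.
\end{equation}
For small $\eps$, the Kazdan--Warner theorem \cite{KW74} gives a metric for which $R_\eps-\theta_\eps$ is $\omega_\eps$-primitive. By \eqref{eq:Bochner}, $\int R_\eps\wedge\theta_\eps\wedge\omega_\eps^{d-2}\le0$. So, for a dimensional constant $c>0$,
\[
c\,\|R_\eps-\theta_\eps\|_{L^2}^2=-\int(R_\eps-\theta_\eps)^2\wedge\omega_\eps^{d-2}\le-4\pi^2\sM^2(L+\eps A)^{d-2}\longrightarrow0.
\]
Locally on $U$ the $\psi_\eps$ are $\omega$-subharmonic, and $\int e^{\psi_\eps}|\eta|^2$ is bounded. By Jensen's inequality they are locally uniformly bounded above. Along a subsequence, they either tend locally uniformly to $-\infty$ or converge in $L^1_{\rm loc}$.

In the first case $R_\eps\to0$ on $U$. Then $c_1(\sM)$ is a combination of the $F_i$, contrary to $\sM L^{d-1}>0$. In the second case the limit metric satisfies $R=\theta\ne0$ on $U$. It is smooth by elliptic regularity, and \eqref{eq:Bochner} gives $D\eta=0$. These two equations define a flat ${\rm PU}(1,1)$-connection on $\mathbb P(\sO\oplus\sM)|_U$, with a non-constant equivariant holomorphic period map to the disc. The monodromy is finite. We obtain a bounded non-constant holomorphic function on a quasi-projective manifold, which is absurd.

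\emph{Step 3: conclusion.} By Lemma \ref{lem:HX} and $b_1=0$, the bundle $\sM|_U$ is torsion. On a further cover we obtain a regular $1$-form $\eta\ne0$ on $U$. Let $\sO(D)\subset\Omega_Z(\log N)$ be the saturated line bundle it spans, where $D$ is the divisor of $\eta$ as a logarithmic form. If $D\ge0$, then $b_1(U)>0$, a contradiction.

Otherwise, there is $c>0$ such that $D+c\sum e_iF_i$ is effective and does not contain some component $F$ of $N$. Then $D|_F\ge c(A-L)|_F$, the difference being effective. The numerical dimension $k$ of $L|_F$ is at most $d-3$. Take a general complete intersection surface $S\subset F$ whose class is nearly proportional to $L^kA^{d-3-k}F$. On $S$, the class $A-L$ has positive square and positive degree, so $D|_S$ is big. By the residue sequence, the non-zero map $\sO(D)|_F\to\Omega_Z(\log N)|_F$ must land in the logarithmic cotangent bundle of $F$. Restricting it to $S$ contradicts the Bogomolov--Sommese vanishing theorem.
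\end{proof}

\begin{corollary}\label{cor:pi1}
If $\Omega_Z$ is $L^{d-1}$-semistable and $K_ZL^{d-1}=K_Z^2L^{d-2}=c_2(Z)L^{d-2}=0$, then $\pi_1(U)$ has a linear representation with infinite image.
\end{corollary}

\begin{proof}
For a null divisor $F$, the kernel of $T_Z\to\sO_F(F)$ is semistable of degree zero. Its $\ch_2$ is $\ch_2(T_Z)-F^2/2$ plus an effective cycle. As $K_ZL^{d-2}\equiv0$, inequality \eqref{eq:Langer} gives $(d+1)F^2L^{d-2}\ge0$. Equality holds by the Hodge index theorem, and Proposition \ref{prop:pi1} applies.
\end{proof}

Finally, we use a theorem of Cadorel, Deng and Yamanoi \cite{CDY22}: if a quasi-projective manifold is special in Campana's sense, every linear representation of its fundamental group has virtually nilpotent image. If such an image is infinite, some finite \'etale cover therefore has $b_1>0$. Specialness means that the logarithmic core is a point, or equivalently that no $\Omega^p(\log N)$, $p>0$, contains a line bundle of Iitaka dimension $p$ \cite{Cam11}.

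\section{Proof of Theorem \ref{thmA}}

\subsection{Primitive projective pairs}

By Lemma \ref{lem:alb}, the projective case of Theorem \ref{thmB} amounts to excluding the following situation, which we assume throughout this subsection:
\begin{itemize}
\item[$(*)$] $X$ is projective and primitive, $\dr(X)\ge\max\{2,n-2\}$, and all covers have $q=0$.
\end{itemize}
Let $\chi_1,\dots,\chi_p$ be the vertices of $Q$. Take $L_k$ and $m_k$ as in Lemma \ref{lem:eigen}, and put $L=\sum L_k$. Then $n-1\le p\le\sum m_k\le n$.

\begin{lemma}\label{lem:prim}
\begin{enumerate}
\item For every invariant proper closed subset $N$, all linear representations of $\pi_1(X\setminus N)$ have finite image.
\item Let $P$ be a non-empty sum of some $L_k$. No curve through a very general point has $P$-degree zero. If $\alpha$ is a product of $n-1$ nef classes and $P\alpha=0$, then $K_X\alpha\ge0$.
\end{enumerate}
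\end{lemma}

\begin{proof}
(1) The core of $X\setminus N$ is invariant. It is not birational, since varieties of log general type have finite automorphism groups. So $X\setminus N$ is special. An infinite linear image would give a cover $X'$ with an invariant open set $U'$ such that $b_1(U')>0$. As $q(X')=0$, there is a non-constant unit on $U'$. Its divisor is fixed by a finite-index subgroup, so it defines a fibration.

(2) The nef reduction of $P$ (see \cite{Leh15} for real classes) is invariant and non-constant, hence birational. Suppose $K_X\alpha<0$. Apply bend and break \cite{MM86} to complete intersection curves approximating $\alpha$, with the polarization $H+tP$. Through a very general point we get rational curves whose $(H+tP)$-degree is bounded independently of $t$. They lie in finitely many numerical classes, so have $P$-degree zero for large $t$, a contradiction.
\end{proof}

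\begin{lemma}\label{lem:big}
$L$ is big.
\end{lemma}

\begin{proof}
Otherwise $p=n-1\ge3$, all $L_k^2$ vanish, and $Q$ is a simplex. Any $n-2$ of its vertices are linearly independent. Put
\[
\alpha_0=\prod_iL_i,\qquad \Sigma_k=\prod_{i\ne k}L_i,\qquad \Sigma_{kl}=\prod_{i\ne k,l}L_i,\qquad \chi_0=-\sum_i\chi_i.
\]
Since $\alpha_0\ne0$, we have $\chi_0\in Q$. Since $\Sigma_k$ has non-zero weight, $c\,\Sigma_k=0$ for every invariant $c\in H^4(X)$. Let $E\subset\Omega_X$ be the maximal destabilizing subsheaf for $\alpha_0$. It is invariant, and $c_1(E)\alpha_0\ge0$ by Lemma \ref{lem:prim}.

\emph{Step 1: $E$ is $H\Sigma_k$-semistable of non-negative degree.} The form $(A,B)\mapsto AB\Sigma_k$ is Lorentzian modulo its kernel. The group acts on this quotient by similarities of ratio $e^{\chi_k+\chi_0}$, and preserves the isotropic ray of $L_k$.

If $\chi_0=\chi_k$, all weights on the quotient equal $\chi_k$. Then $H\Sigma_k$ has weight $-\chi_k$, and Lemma \ref{lem:slope} applies.

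Otherwise there is a second isotropic eigenvector $\beta$, of weight $\chi_0$. It is a limit of multiples of classes $g^*H$, so it is nef along $\Sigma_k$. By Lemma \ref{lem:slope}, $E$ is $\beta\Sigma_k$-semistable of degree zero. Hence it is $(L_k+\beta)\Sigma_k$-semistable, and $H\Sigma_k$-semistable by Lemma \ref{lem:restr}. The class $c_1(E)$ is isotropic and orthogonal to $\beta$, so it is a multiple of $\beta$. The multiple is non-negative because $c_1(E)\alpha_0\ge0$.

\emph{Step 2: $c\,\Sigma_{kl}\equiv0$ if $c=\Delta(E)$, or if $c=-\gamma^2$ for an invariant divisor class $\gamma$.} If not, $\chi_0+\chi_k+\chi_l\in Q$. Let $w_i$ be the barycentric coordinates of $\chi_0$, so that $\sum(1+w_i)\chi_i=0$. For $j\ne k,l$, the $j$-th barycentric coordinate of $\chi_0+\chi_k+\chi_l$ is $w_j-2(1+w_j)/n$. Thus $w_j\ge2/(n-2)$ for $n-3$ indices. This forces $n=4$ and $\chi_0=\chi_j$.

In this remaining case $E=\Omega_X$ by Lemma \ref{lem:slope}. Put $z=cL_j$, and let $A$ be ample on a modification of $X$. The push-forward of $A\Sigma_k$ has weights in the segment $[-\chi_k,-\chi_j]$, which misses $0$; likewise for $A\Sigma_l$. Apply Lemma \ref{lem:slope}, and then \eqref{eq:Langer} or the Hodge index theorem to the surface class $L_jA$ polarized by $L_k+L_l$. We get $zA\ge0$, so $z$ is non-negative on movable divisors.

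The prime divisors with $zF<0$ are therefore numerically independent, hence finite in number and periodic. As $z$ has non-zero weight, there are none. So $z$ is non-negative on pseudo-effective classes, and $zL=0$. For nef $B$, Siu's inequality gives
\[
B\le\frac{4(L+\eps H)^3B}{(L+\eps H)^4}(L+\eps H).
\]
Intersecting with $z$ and letting $\eps\to0$, we get $zB\le(zH)(\alpha_0B)/(\alpha_0H)$. For $B=g^*H$ this says $e^{-\chi_j(g)}zH\le e^{\chi_j(g)}zH$. Hence $zH=0$ and $z=0$.

\emph{Step 3: null divisors on a hypersurface.} Let $Z\in|2H|$ be very general. Then $L|_Z$ is big. We claim that each null divisor $F\subset Z$ is cut out by a periodic prime divisor of $X$. We use the degeneration of Mehta and Ramanathan.

By the Lefschetz theorem, $\sO_Z(F)=\sM|_Z$ for a line bundle $\sM$ on $X$, and $\sM L^{n-2}H=0$. As $\operatorname{Pic}(X)$ is countable, semicontinuity gives a non-zero section of $\sM$ on $Z_1\cup Z_2$ for general $Z_1,Z_2\in|H|$. It cannot vanish identically on one component, for its divisor on the other would have positive $L$-degree. So it defines divisors $D(Z_i)$ supported on null divisors, each unique in its class, with
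\[
D(Z_1)\cap Z_2=D(Z_2)\cap Z_1.
\]
If the $D(Z_1)$ swept out $X$, a general point $x$ would lie on $D(Z_2)$ for a general $Z_2\ni x$, which is absurd. Therefore $D(Z_1)=\sum a_iF_i|_{Z_1}$ for fixed prime divisors $F_i$ with $F_iL^{n-2}H=0$. Then $\sM\simeq\sO(\sum a_iF_i)$, and uniqueness gives $F=F_i|_Z$ for some $i$. Finally, the prime divisors of $X$ killed by $L^{n-2}H$ are permuted by $G$. They are finite in number because they cut out null divisors on $Z$. This proves the claim.

By Step 1 and Lemma \ref{lem:restr}, $E|_Z$ is $L^{n-2}$-semistable of non-negative degree. It is thus not contained in the conormal bundle, so $E|_Z\to\Omega_Z$ is non-zero. Steps 2 and 3 verify the other hypotheses of Proposition \ref{prop:pi1}. If $N$ is the union of the periodic divisors above, then $\pi_1(Z\setminus\Null(L|_Z))$ is a quotient of $\pi_1(Z\setminus N)\simeq\pi_1(X\setminus N)$. This contradicts Lemma \ref{lem:prim}(1).
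\end{proof}

Thus $\sum m_k=n$ and $\sum m_k\chi_k=0$. Each non-zero monomial of $L^{n-1}$ has weight $-\chi_k$ for some $k$, so $\Omega_X$ is $L^{n-1}$-semistable of degree zero. Each non-zero monomial of $L^{n-2}$ has a weight $-\chi_i-\chi_j$. If no two vertices are opposite, then $K_X^2L^{n-2}=c_2(X)L^{n-2}=0$, and Corollary \ref{cor:pi1} contradicts Lemma \ref{lem:prim}(1).

We may therefore assume $\chi_1+\chi_2=0$. Then $Q$ is not a simplex, so $p=n\ge4$, $\dr(X)=n-2$ and all $L_k^2$ vanish. The linear relations among the vertices are generated by $\chi_1+\chi_2=0$ and $\chi_3+\dots+\chi_n=0$. Normalize $L_1\cdots L_n=1$ and put
\[
P=L_3+\dots+L_n,\qquad \Theta=L_3\cdots L_n.
\]
The only monomial of $L^{n-2}$ of weight zero is $\Theta$, except that for $n=4$ there is also $L_1L_2$, which plays a symmetric role. It suffices to find an equivariant smooth model on which $K_X^2$ and $c_2(X)$ vanish against these monomials.

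\begin{lemma}\label{lem:MMP}
After an equivariant change of model, $K_X\Theta\equiv0$ and $K_XL^{n-2}\equiv0$. If $n=4$, the $L_k$ moreover descend to an equivariant normal projective model $X''$ on whose null locus $L^2$ is numerically zero.
\end{lemma}

\begin{proof}
We first show that for $T\gg0$ a $(K_X+TL)$-MMP is $L$-trivial. Let $W$ be the smallest rational subspace containing $L$. By Kronecker's theorem, $L=\sum c_i\Lambda_i$ with $c_i>0$ and with Cartier classes $\Lambda_i\in W$ arbitrarily close to the ray of $L$. As $L$ is nef and big, we can arrange that $\eps L+2n\Lambda_i$ is the class of a klt boundary, for a fixed small $\eps>0$. These properties persist along $L$-trivial steps, since such steps are $W$-trivial.

Let $C$ have minimal degree in a $(K+TL)$-negative extremal ray, where $T\ge\eps$. The bound on lengths of extremal rays gives $KC\ge-2n$ and $(K+\eps L+2n\Lambda_i)C\ge-2n$. As $(K+\eps L)C<0$, the integers $\Lambda_iC$ are non-negative. So $LC=0$ once $T>2n/\min c_i$.

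By \cite{BCHM10}, the MMP with scaling ends with a terminal model $X'$ on which $A=K_{X'}+TL$ is nef. At each step there are finitely many $K$-negative $L$-trivial extremal rays, because $L$ is big. So the MMP is equivariant, and the $L_k$ descend. Replace $X$ by an equivariant resolution of $X'$ which is an isomorphism over the smooth locus. Its exceptional divisors lie over codimension at least three, so they are killed by all monomials of $L^{n-2}$.

Lemma \ref{lem:prim}(2) gives $0\le K_XA\Theta=K_X^2\Theta$. Since $K_X(L_1+L_2)\Theta=0$, the Hodge index theorem yields $K_X\Theta\equiv0$. For $n=4$ the same holds for $L_1L_2$. Hence $K_X^2L^{n-2}=0$, and so $K_XL^{n-2}\equiv0$.

For $n=4$, let $N$ be the sum of the null divisors of $X'$. Run in the same way an $L$-trivial $(K+\delta N)$-MMP, with $\delta>0$ small. On the resulting model $X''$ we still have $KL^2\equiv0$, and $K+\delta N+T'L$ is nef for some $T'$. Intersecting this class with $NL^2$ gives $N^2L^2\ge0$, hence $NL^2\equiv0$. On smaller components of the null locus, $L^2$ vanishes by definition.
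\end{proof}

The group $\Aut(\C)$ acts on $N^1(X)_\C$ and on $H^*(X,\C)$ through their rational structures. A \emph{conjugate} $L_k^\sigma$ is again an eigenclass of square zero. We call a complex class $\gamma$ \emph{dominated by $P$} if $\re(u\gamma)\le cP$ for some $c$ and all $|u|=1$.

\begin{lemma}\label{lem:conj}
\begin{enumerate}
\item The classes of weight $\chi_k$ are the multiples of $L_k$. A conjugate $\gamma$ of $L_k$ either has a weight $\chi_i$, or satisfies $\gamma\bar\gamma\prod_{l\ne i,j}L_l\ne0$ for some $i\ne j$ and has weight $(\chi_i+\chi_j)/2$.
\item Suppose that $\chi_{k'}=-\chi_k$ and that all conjugates of $L_k$ have weight in $\R\chi_k$. Then $L_{k'}$ is proportional to a conjugate of $L_k$.
\item In the situation of {\rm(2)}, let $n=4$ and let $\gamma$ be a conjugate of $L_k$ of weight zero. Put $a=-\gamma\bar\gamma L_3L_4$ and $b=-\gamma\bar\gamma L_1L_2$. Then $ab=0$. If $a=0$, then $\gamma$ is dominated by $P$.
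\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\gamma L^{n-1}=\gamma\bar\gamma L^{n-2}=0$, then $\gamma$ lies in the span of the null divisors, by the Hodge index theorem and Lemma \ref{lem:HX}. There $G$ acts through a finite group. This cannot happen for a conjugate, which gives the second claim. For a class of weight $\chi_k$ both equalities hold after subtracting a multiple of $L_k$, since $2\chi_k\ne\chi_i+\chi_j$ for $i\ne j$. This gives the first.

(2) The conjugates span a rational invariant subspace, so their weights sum to zero. By (1) these weights lie in $\{\chi_k,0,-\chi_k\}$.

(3) The class $\gamma$ descends to $X''$ along with $L_k$. Let $V$ be a component of the null locus of $X''$; it is periodic. If $L_k|_V\not\equiv0$, then $L_{k'}|_V\not\equiv0$ by (2). Lemma \ref{lem:eigen} would give $L_kL_{k'}|_V\not\equiv0$, contrary to Lemma \ref{lem:MMP}. So $L_k$ and $\gamma$ are numerically trivial on the augmented base locus of $L$. Consequently $L+\eta\re(u\gamma)$ is nef for some $\eta>0$ and all $|u|=1$.

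Put $\xi=\gamma\bar\gamma+aL_1L_2+bL_3L_4$. By (1), the curve class $\xi L_1$ can pair non-trivially only with $L_2$, and $\xi L_1L_2=0$. In the same way all $\xi L_i$ vanish. Hence $\xi^2=\xi\gamma\bar\gamma=-2ab$.

Take a normal modification $Y\to X''$ on which $L-F$ is ample for an $\R$-Cartier divisor $F$ lying over the null locus. Both $\gamma$ and $L^2$ vanish over that locus, so $\xi(L-F)=0$ on a resolution of $Y$. Thus $\xi$ defines a primitive real $(2,2)$-class in $IH^4(Y)$. The Hodge--Riemann relations for intersection cohomology \cite{dCM05} give $\xi^2\ge0$. Since $a,b\ge0$ by the Hodge index theorem, $ab=0$.

Let $a=0$. For $g\in G$ and $t_i=e^{\chi_i(g)}$, the class $D=\sum t_iL_i+\eta\re(u\gamma)$ is nef, and
\[
D^4-4sD^3L_1=(D-sL_1)^4=(t_1-s)\,t_2\,(24-6b\eta^2).
\]
For small $\eta$, Siu's inequality shows that $D-t_1L_1$ is pseudo-effective. Let $\chi_1(g)\to+\infty$ with $\chi_3(g)$ bounded. Then $t_2\to0$, and the limit gives the domination.
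\end{proof}

\begin{lemma}\label{lem:c2}
$c_2(X)\Theta=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:slope} and \eqref{eq:Langer}, $c_2(X)\Theta\ge0$. Let $\mathcal N$ be the space of real classes $\gamma$ such that for every $\delta>0$ there is $t$ with $\pm\gamma\le\delta H+tP$. These classes satisfy $\gamma\Theta\equiv0$.The space $\mathcal N_\C$ contains every eigenclass $\gamma$ whose weight $\psi$ is not in the segment $[\chi_1,\chi_2]$. To see this, start from $\re(u\gamma)\le cL$ and iterate an element $g$ with $\psi(g)>|\chi_1(g)|$. Let $\mathcal R$ be the smallest rational subspace containing $\mathcal N$.

\emph{Case 1: $L_1,L_2\in\mathcal R$.} Fix a small $\delta>0$. By Kronecker's theorem, the integral points of $\mathcal R$ are dense modulo $\mathcal N$. So there is an integral class which, modulo $\mathcal N$, is as close as we like to the big class $\delta L$. Add to it integral classes very close to large multiples of $P$. We obtain $\delta'>0$ and, for arbitrarily large $t$, a Cartier divisor $\Lambda$ with
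\[
\Lambda\ge\delta'H+tP,\qquad \Lambda H\Theta=O(\delta),\qquad \Lambda^2\Theta=O(\delta^2).
\]

By Lemma \ref{lem:prim}(2), $P$ is numerically non-trivial on each positive-dimensional subvariety through a very general point. Those of bounded $H$-degree lie in finitely many classes. So the $(\delta'H+tP)$-degrees of all these subvarieties tend uniformly to infinity with $t$. By \cite[Theorem 3.1]{EKL95}, so does the Seshadri constant at a very general point. For large $t$, Nadel vanishing shows that $|K_X+\Lambda|$ is generically finite.

The forms $s\,ds'-s'\,ds$, for sections $s,s'$ of this system, give an exact sequence
\[
0\to\sO(-B)^{\oplus n}\to\Omega_X\to\mathscr T\to0,\qquad B=2(K_X+\Lambda),
\]
with $\mathscr T$ torsion. As $\mathscr T(H)$ is globally generated, it is filtered by structure sheaves of subschemes. Their divisorial parts $D_i$ satisfy $\sum D_i\equiv K_X+nB$. Each has $\ch_2$ equal to $-D_i^2/2$ plus an effective cycle. Using $K_X\Theta\equiv0$ and $D_i^2\Theta\le(D_iH\Theta)^2/H^2\Theta$, we find
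\[
-c_2(X)\Theta=\ch_2(\Omega_X)\Theta\ge\Big(\frac n2B^2-H\sum D_i-\frac12\sum D_i^2\Big)\Theta\ge-O(\delta).
\]
Now let $\delta\to0$.

\emph{Case 2: say $L_1\notin\mathcal R$.} No conjugate of $L_1$ lies in $\mathcal N_\C$. So their weights lie in $\{\chi_1,0,\chi_2\}$, and $L_2$ is proportional to one of them. Moreover, $L_1^\tau\Theta\ne0$ for every $\tau$. This follows from Lemma \ref{lem:conj}(1), except in weight zero for $n=4$, where it follows from Lemma \ref{lem:conj}(3). Conjugating back, we get
\begin{equation}\label{eq:conj}
L_1\Theta^\sigma\ne0\quad\text{and}\quad L_2\Theta^\sigma\ne0\qquad\text{for all }\sigma\in\Aut(\C).
\end{equation}

We claim that each $\gamma=L_k^\sigma$ with $k\ge3$ is dominated by $P$. The norm of $g^*$ on $H^{2,2}$ is $O(g^*H^2\cdot H^{n-2})$, hence $O(g^*L^2\cdot L^{n-2})$. This is $O(e^{|\chi_1(g)|})$ when $\chi_3(g),\dots,\chi_n(g)$ are bounded. If the weight of $\gamma$ involved $\chi_1$, that of $\gamma L_1$ or $\gamma L_2$ would involve it with a coefficient of absolute value at least $3/2$. This product would vanish, contrary to \eqref{eq:conj}. So the weight of $\gamma$ is zero, or is $(\chi_i+\chi_j)/2$ with $i,j\ge3$.

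If the weight is non-zero, $[\chi_i,\chi_j]$ is a vertex or an edge of $Q$. Apply to $\re(u\gamma)\le cL$ elements $g$ at bounded distance from a ray exposing this face. Rescaling and passing to the limit gives $\re(u\gamma)\le c'(L_i+L_j)$.

If the weight is zero, $\gamma$ and $\bar\gamma$ have inverse characters. Applying $\sigma^{-1}$, we see that $-\chi_k\in Q$, which forces $n=4$. By Lemma \ref{lem:conj}(1), $\gamma\bar\gamma$ is then proportional to $\Theta^\sigma$. So \eqref{eq:conj} gives $b\ne0$, and Lemma \ref{lem:conj}(3) proves the claim.

The conjugates of $L_3,\dots,L_n$ thus span a rational subspace in which $P$ is an interior point of the pseudo-effective cone. By Dirichlet's theorem there are line bundles $\Lambda\equiv tP+D_t$, with $t\to\infty$ and with $D_t$ pseudo-effective and tending to zero. A current with minimal singularities in $L_k$ has zero Lelong numbers, because $g^*$ both preserves their supremum and multiplies it by $e^{\chi_k(g)}$. So for large $t$ the bundle $\Lambda$ has a semipositive singular metric with trivial multiplier ideal.

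We now use the hard Lefschetz theorem of \cite{DPS01}, as Lazi\'c and Peternell do in \cite{LP20}. It says that $H^0(\Omega_X^{n-i}\otimes\Lambda)\to H^i(K_X+\Lambda)$ is surjective for all $i$. On the other hand, Riemann--Roch gives
\[
\chi(K_X+\Lambda)=\big(c_2(X)\Theta/12+o(1)\big)t^{n-2}.
\]
If $c_2(X)\Theta\ne0$, some $\Omega_X^i\otimes\Lambda$ has more independent sections than its rank. By Cramer's rule, the determinant of the subsheaf they generate has two independent sections.

Put $\alpha=(L_1+L_2)\Theta$. Since $\Lambda\alpha=0$, Lemma \ref{lem:slope} shows that this determinant has $\alpha$-degree zero. The rational functions whose polar divisor has $\alpha$-degree zero therefore form a non-trivial $G$-invariant subfield. Its transcendence degree is less than $n$, because $\alpha$ is positive on big divisors. This contradicts primitivity.
\end{proof}

For $n=4$, symmetry also gives $c_2(X)L_1L_2=0$. Hence $K_X^2L^{n-2}=c_2(X)L^{n-2}=0$, and Corollary \ref{cor:pi1} contradicts Lemma \ref{lem:prim}(1). This excludes $(*)$.

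\subsection{Non-projective manifolds}

We use \cite[Theorem 1.1]{HLiu26} in the following form: a non-uniruled compact K\"ahler manifold has a good minimal model.

\begin{lemma}\label{lem:kahler}
Let $X$ be non-projective with $\dr(X)\ge2$. Then some cover is a torus, or some cover has a fibration with base of dimension at least two, or $\kappa(X)=1$.
\end{lemma}

\begin{proof}
If $X$ is uniruled, its MRC quotient has dimension at least two, since $h^{2,0}(X)>0$. If $\kappa(X)\ge2$, use the Iitaka fibration. In the remaining case with $\kappa(X)\ne1$, the manifold $X$ has a terminal model $X'$ with torsion canonical class. On it $G$ acts by isomorphisms in codimension one.

By \cite{BGL22}, a quasi-\'etale cover of $X'$ is a product of a torus, irreducible Calabi--Yau varieties and irreducible symplectic varieties. Since $\pi_1(X'_{\rm reg})$ is finitely generated, a finite-index subgroup of $G$ lifts to it. The lifts are biregular on the corresponding finite normal cover of $X$. They permute the factors, which are determined by the decomposition of the tangent sheaf. If there are several factors, project to one which is not the torus.

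A single Calabi--Yau factor of dimension at least three would make $X$ projective. On a single symplectic factor, taken $\Q$-factorial, $G$ preserves the Beauville--Bogomolov form, which is Lorentzian on $H^{1,1}$ \cite{BL22}. Exceptional divisors contribute only the weight zero, so we would have $\dr(X)\le1$. Only the torus is left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Since $(*)$ is impossible, and by Lemma \ref{lem:kahler}, some cover of $X$ is irregular. Apply Lemma \ref{lem:alb}.
\end{proof}

\subsection{Fibrations}

Let $\dr(X)=n-2\ge2$, and let $\pi\colon X\to B$ be a fibration. Put $m=\dim B$ and $d=n-m$. Equality holds throughout \eqref{eq:rank}.

\begin{lemma}\label{lem:prod}
If $m,d\ge2$, then $X$ has a cover of type {\rm(2)}.
\end{lemma}

\begin{proof}
The spans of $Q_B$ and $Q_{X/B}$ are complementary, and $G$ maps to a lattice in the dual of each. So we may assume $G=G_1\times G_2$, where $G_1$ is killed by $Q_B$ and $G_2$ by $Q_{X/B}$. In an abelian automorphism group of maximal rank, the elements of null entropy form a finite group \cite[Theorem I]{DS04}. Hence we may assume that $G_1$ acts trivially on $B$. It acts with maximal rank on each smooth fibre $X_b$. The sum $L$ of the $d$ relative eigenclasses is nef and big on $X_b$, and is fixed by $G_2$.

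Consider the $G_1$-equivariant isomorphisms $\phi\colon X_b\to X_{b'}$ of smooth fibres with $\phi^*L=L$. For a K\"ahler class $\omega$ on $X$, the number $(\omega+\phi^*\omega)L^{d-1}$ is constant. By the Khovanskii--Teissier inequality, the graphs of the $\phi$ have bounded volume. So they form a constructible subset of a compact cycle space. The group of those with $b'=b$ fixed is finite: it has finitely many components, and its identity component is trivial by \cite[Theorem I]{DS04}.

The existence of such a $\phi$ is a constructible $G_2$-invariant equivalence relation on the locus of smooth fibres. Its classes contain the $G_2$-orbits. The map sending a general point to the closure of its class is meromorphic and not generically finite. As $(B,G_2)$ has maximal rank, it is primitive, and this map is constant.

Fix a general $b_0$. The pairs $(b,\phi\colon X_{b_0}\to X_b)$ now define a cover $\widetilde B$ of $(B,G_2)$. Evaluation is an equivariant generically finite map $X_{b_0}\times\widetilde B\dashrightarrow X$. Both factors have maximal rank. A factor of dimension at least three is covered by a torus, by Theorem \ref{thmB}. A surface factor is covered by a torus, a K3 surface or a rational surface, by \cite{Can99}.
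\end{proof}

\begin{lemma}\label{lem:curves}
If $d=1$, then $X$ has a cover of type {\rm(1)}, {\rm(3)} or {\rm(4)}.
\end{lemma}

\begin{proof}
By Theorem \ref{thmB} and base change, we may assume that $B$ is a torus. Rational fibres give type (4), so assume that the genus is positive. By Lemma \ref{lem:alb}, $\pi$ is smooth outside a subset of codimension at least two in $B$. The period map is therefore constant, and after an isogeny the monodromy is trivial.

If the genus is at least two, $X$ is bimeromorphic to the product of $B$ and a curve. Its Iitaka fibration is of type (3). If the genus is one, then $q(X)=n$ by the invariant cycle theorem. The Albanese map is then \'etale outside codimension two in the target. By purity, $X$ is bimeromorphic to a torus.
\end{proof}

\begin{lemma}\label{lem:base}
Suppose that $m=1$ and that no cover has a fibration with base of dimension at least two. Then $X$ has a cover of type {\rm(1)} or {\rm(3)}.
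\end{lemma}

\begin{proof}
If $\kappa(X)=1$, then $G$ acts on the Iitaka base through a finite group \cite[Theorem A]{NZ09}, and Theorem \ref{thmB} applies to the fibres. By Lemma \ref{lem:kahler} we may therefore assume that $X$ is projective. The action on $B$ may be infinite.

View the geometric generic fibre $\Phi$ of $\pi$ as a complex variety. Let $\Gamma$ be the group of its scheme automorphisms lying over elements of $G$; it contains the Galois group of $\C(B)$. The sum $L$ of the $d\ge3$ relative eigenclasses is nef and big on $\Phi$, and no two of their weights are opposite. The weight computations and Lemma \ref{lem:slope} hold for $\Gamma$, since scheme automorphisms preserve $\Omega_\Phi$ and intersection numbers. So Corollary \ref{cor:pi1} applies to the $\Gamma$-invariant open set $U=\Phi\setminus\Null(L)$.

Let $(\Phi',N)$ be a log smooth compactification of a finite \'etale cover of $U$. The components of $N$ have $L$-degree zero, so every $\Omega^p_{\Phi'}(\log N)$ is semistable of degree zero. A line bundle in it thus has Iitaka dimension at most zero. Hence $U$ is special, and some cover has $b_1>0$. As the components of $N$ are numerically independent, that cover has $q>0$. By Cramer's rule, as in Lemma \ref{lem:c2}, independent $1$-forms on $\Phi'$ are generically pointwise independent. In particular $q(\Phi')\le d$.

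Choose a Galois cover with $q$ maximal. The fibres of its Albanese map define a foliation on $\Phi$ with algebraic leaves of dimension $d-q$. It is independent of the choice, hence $\Gamma$-invariant. If $q<d$, it gives a fibration of $X$ with base of dimension $q+1\ge2$, which is excluded. So $q=d$ and $\kappa(\Phi')=0$. By \cite{Kaw81}, $\Phi'$ is birational to an abelian variety.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $(X,G)$ is primitive, Theorem \ref{thmB} gives type (1). Otherwise, choose a cover with a fibration whose base has the largest possible dimension, and apply Lemma \ref{lem:prod}, \ref{lem:curves} or \ref{lem:base}.
\end{proof}

\end{document}
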